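# Monochromatic tight cycles without regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pfenninger proved that the $k$-uniform tight cycle on $kt$ vertices has Ramsey number $(k+1+o(1))t$. He also proved that almost all vertices of a red–blue complete $k$-graph can be covered by a red and a blue tight cycle that are vertex-disjoint. We give a short elementary proof of both theorems. It uses no regularity lemma, and quotes only Hall's theorem and the inequalities of Jensen and Hoeffding. It also gives an explicit error term.

## 1. Introduction

The *tight cycle* $C^{(k)}_\ell$ is the $k$-graph on $\ell$ cyclically ordered vertices whose edges are the sets of $k$ consecutive vertices. Its Ramsey number $r(C^{(k)}_\ell)$ is the least $n$ such that every red–blue colouring of the complete $k$-graph on $n$ vertices contains a monochromatic copy of it.

### Known results

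Pfenninger [14] proved the following for every $k\ge3$.

* **Ramsey number.** $r(C^{(k)}_{kt})=(k+1+o(1))t$.
* **Approximate Lehel conjecture.** Every red–blue complete $k$-graph on $n$ vertices contains a red and a blue tight cycle that are vertex-disjoint and cover $n-o(n)$ vertices. As usual, one of the cycles may be empty.

For $k=3$, the first statement is due to Haxell, Łuczak, Peng, Rödl, Ruciński and Skokan [6], and the second to Bustamante, Hàn and Stein [3]. Garbe, Mycroft, Lang, Lo and Sanhueza-Matamala improved the latter to $n-2$ vertices (see [14]). For $k=4$, both statements are due to Lo and Pfenninger [9, 10]. Bessy and Thomassé [2] proved Lehel's original conjecture for graphs.

To my knowledge, [14] contains the only previous proof for general $k$. It uses Łuczak's connected matching method [12], through hypergraph regularity and the cycle embedding lemma of [1], to pass to an almost complete reduced hypergraph. There it finds an initial matching by the Kruskal–Katona theorem, and enlarges it with two augmentation lemmas along a sequence of blow-ups. The augmentations rely on a structural lemma from [11], proved with plane triangulations and a Hex argument.

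### What is new

The contribution of this paper is a short, self-contained proof of the following theorem.

**Theorem 1.** *For every $k\ge2$ there is $K>0$ such that the following holds for all sufficiently small $\varepsilon>0$ and all $n\ge\exp(\varepsilon^{-K})$. Every red–blue complete $k$-graph on $n$ vertices contains*

**(a)** *a monochromatic $C^{(k)}_\ell$ for every multiple $\ell$ of $k$ with $\varepsilon n\le \ell\le(\frac{k}{k+1}-\varepsilon)n$;*

**(b)** *a red and a blue tight cycle, one possibly empty, that are vertex-disjoint and cover at least $(1-\varepsilon)n$ vertices.*

This contains both theorems of [14]. Indeed, (a) with $\varepsilon=(\log t)^{-1/K}$ gives the upper bound in
$$(k+1)t-1\ \le\ r(C^{(k)}_{kt})\ \le\ (k+1)t+O\big(t/(\log t)^{1/K}\big).$$
For the standard lower bound, take $(k+1)t-2$ vertices and colour an edge red exactly when it meets a fixed set of $t-1$ vertices. Then neither colour has $t$ disjoint edges. The explicit error term is a by-product, and none is given in [14].

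The main new idea is to work with vertex weights instead of matchings. Each weighting of small total weight determines a subtree of a tree formed by the monochromatic components. Any two such subtrees meet or are adjacent, and this identifies the required components at once (Section 2). We need this argument only for *complete* hypergraphs, because we apply it to a small random sample (Section 5). A connecting lemma and a greedy packing (Sections 3 and 4) then produce the cycles.

Several ingredients are borrowed, although all are proved here.

* Lemma 3 is essentially the structural lemma of [11] for complete hypergraphs. Our parity proof is in the style of Timár [16].
* The last step of Proposition 2 is the usual argument for the Helly property of subtrees and for brambles [15].
* Splitting along sparse cuts, as in Lemma 5, is standard for graphs; see for example [13].
* Lemma 6 is a form of a theorem of Erdős [4], and Lemma 7 adapts the multiplicative weights method of Garg and Könemann [5].
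* Samples and complete blow-ups are used in place of strong regularity by Lang [7] and by Lang and Sanhueza-Matamala [8].

### Notation and tools

Fix $k\ge2$. We identify a $k$-graph with its edge set. Two $k$-sets are *adjacent* if they share exactly $k-1$ vertices. The *components* of a $k$-graph are the connected components of its edge set under adjacency. A *tight walk* is a vertex sequence in which every $k$ consecutive terms form an edge. It is a *tight path* if no vertex repeats.

A *weighting* of a set $V$ is a function $w:V\to[0,\infty)$. We write $w(X)=\sum_{v\in X}w(v)$, and call $X$ *$w$-light* if $w(X)<1$.

We use Hall's theorem and Hoeffding's inequality in the following forms.

* Suppose that, for every $i$, any $i$ members of a finite list of finite sets cover at least $im$ points. Then we can choose pairwise disjoint $m$-subsets, one from each member.
* If $Z$ is a sum of $s$ independent $[0,1]$-valued random variables and $\eta>0$, then $\Pr(Z\ge \mathbb EZ+\eta s)\le\exp(-2\eta^2s)$.

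## 2. Finding the components

In this section the $k$-subsets of $S=\{1,\dots,s\}$, where $s\ge k+1$, are coloured red and blue. A component means a component of the red or of the blue $k$-graph.

**Proposition 2.**

**(a)** *Some component contains a $w$-light edge for every weighting $w$ with $w(S)<s/(k+1)$.*

**(b)** *Some union of at most one red and at most one blue component contains a $w$-light edge for every weighting $w$ with $w(S)<s/k$.*

Let $T$ be the graph whose nodes are the components, with two components joined if they contain adjacent $k$-sets. Joined components have different colours.

**Lemma 3.** *$T$ is a tree.*

*Proof.* Let $J$ be the adjacency graph on all $k$-subsets of $S$. It is connected, so $T$ is connected. Suppose that an edge $RB$ of $T$ lies on a cycle, and mark the edges of $J$ between $R$ and $B$. The cycle lifts to a closed walk in $J$ with exactly one marked step. On the other hand, every triangle of $J$ has zero or two marked edges, because two of its nodes have the same colour and hence lie in the same component.

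Let $\sigma(e)$ be the sum of the elements of $e$. Among closed walks in $J$ with an odd number of marked steps, take one that minimises the sum of $\sigma$ over its terms. It has at least three terms. Let $e$ be a term with $\sigma(e)$ largest. Its neighbours on the walk are $f=e-a+b$ and $g=e-c+d$, where $b<a$ and $d<c$.

If $f$ and $g$ are equal or adjacent, shortcut the walk by omitting $e$ (and one copy of $f$ if $f=g$). Otherwise $a\ne c$ and $b\ne d$, and by symmetry we may assume $b<d$. Then $h=e-c+b$ is adjacent to each of $e,f,g$, and $\sigma(h)<\sigma(e)$. In this case replace $e$ by $h$.

By the observation about triangles, both operations preserve the parity of the number of marked steps. Both decrease the sum, a contradiction. ∎

**Lemma 4.** *Let $1\le j\le s$, and let $w,w'$ be weightings with $w(S),w'(S)<s/j$. Then some $w$-light $j$-set and some $w'$-light $j$-set share at least $j-1$ vertices.*

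*Proof.* The polytope
$$\Big\{z\in[0,1]^S:\ \sum_v z_v=j,\quad w\cdot z=jw(S)/s\Big\}$$
contains the constant vector $j/s$. So an extreme point $z$ minimising $w'\cdot z$ satisfies $w\cdot z<1$ and $w'\cdot z<1$. As there are only two equations, $z$ has at most two non-integer coordinates. Its coordinates sum to $j$, so it has either no such coordinates or two that sum to $1$.

Thus $z$ is a convex combination of the indicator vectors of two $j$-sets, possibly equal, that share at least $j-1$ vertices. At least one of them is $w$-light, and at least one is $w'$-light. ∎

*Proof of Proposition 2.* Put $j=k+1$ for (a) and $j=k$ for (b). We consider only weightings of total weight less than $s/j$.

For such a weighting $w$, a $k$-set $e_0$ of minimum weight is light. We can move from any light $k$-set to $e_0$ by repeatedly exchanging a vertex outside $e_0$ for a missing vertex of $e_0$, and this never increases the weight. Hence the components containing a $w$-light edge form a nonempty subtree $T_w$ of $T$.

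Apply Lemma 4 to two weightings $w,w'$. In case (a), some $k$-set is light for both, so $T_w$ and $T_{w'}$ intersect. In case (b), they intersect or are joined by an edge of $T$.

Root $T$, and choose $w$ so that the top node $C$ of $T_w$ is as deep as possible. Consider any $w'$. If $T_{w'}$ contains $C$ or a descendant of $C$, then it contains $C$, since its own top node is no deeper than $C$. This proves (a). In case (b), the only other possibility is that $T_{w'}$ contains the parent of $C$. So $C$ together with its parent, if it has one, is the required union. ∎

## 3. Connecting edges

An *ordered edge* is an edge written as a $k$-tuple. Join two ordered edges if they differ in exactly one coordinate, and call the resulting connected components *oriented components*.

For every component $C$ there is an oriented component $\vec C$ whose underlying edges are exactly those of $C$. To see this, order one edge of $C$ and move through adjacent edges, always putting the new vertex in the place of the old one.

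**Lemma 5.** *Let $0<\delta\le1/2$, $L=2k\delta^{-k}$ and $n\ge L^2$. Every $k$-graph $G$ on an $n$-set $V$ has a subgraph $G'$ with the following properties.*

**(i)** *$|G\setminus G'|\le3k^2\delta n^k$, and $G'$ has at most $(2\delta)^{-k}$ components.*

**(ii)** *Let $e,f$ be disjoint ordered edges in the same oriented component of $G'$, and let $e\cup f\subseteq U\subseteq V$ with $|U|\le n/L$. Then $G$ contains a tight path $ePf$, where the sequence $P$ avoids $U$ and has length at most $L$ and divisible by $k$.*

*Proof.* Put $\gamma=\delta^k$ and $\Omega=V^{k-1}\times\mathbb Z_k$. The second coordinate will record lengths modulo $k$. For $H\subseteq G$, let $D(H)$ be the digraph on $\Omega$ with the arcs
$$(v_1\dots v_{k-1},\,i)\to(v_2\dots v_k,\,i+1)\qquad\text{for }\{v_1,\dots,v_k\}\in H,\ i\in\mathbb Z_k.$$
Every arc lies on a directed $k$-cycle, obtained by rotating its edge. So if no arc leaves a set of nodes, then no arc enters it. Call a set of nodes *large* if it has size at least $(\delta n)^{k-1}$.

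*Splitting.* Choose $H\subseteq G$ and a partition of $\Omega$ into $t$ large parts such that no arc of $D(H)$ joins different parts and $|G\setminus H|\le 2k\gamma tn^k$. Do this with $t$ as large as possible; the choice $H=G$, $t=1$ is allowed. Since $t\le k\delta^{1-k}$, we have $|G\setminus H|\le2k^2\delta n^k$.

For $X\subseteq\Omega$, let $X^+$ consist of $X$ and all nodes with at least $\gamma n$ in-neighbours in $X$, in the digraph $D(H)$. We claim that, for every part $A$ and every $X\subseteq A$,
$$\text{if $X$ and $A\setminus X$ are large, then }|X^+\setminus X|>\gamma|\Omega|.\tag{1}$$
Indeed, more than $2k\gamma n^k$ arcs leave $X$, since otherwise we could delete their underlying edges and split $A$, increasing $t$. At most $\gamma n|\Omega|=k\gamma n^k$ of these arcs end outside $X^+$. Every node has in-degree at most $n$, so (1) follows.

*Cleaning.* Starting from $H$, as long as some $(k-1)$-set lies in at least one but fewer than $2\delta n$ edges, delete those edges. Let $G'$ be the result. At most $2\delta n^k$ further edges are deleted.

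Starting from any ordered edge of $G'$, we can re-choose its coordinates one after another, with at least $2\delta n$ options each time. So every oriented component of $G'$ has at least $(2\delta n)^k$ members. This proves (i).

*Connecting.* Let $x$ be the last $k-1$ vertices of $e$, and $y$ the first $k-1$ vertices of $f$. In either $H$ or $G'$, a sequence $ePf$ is a tight walk with $k$ dividing $|P|$ exactly when $xPy$ spells a directed walk from $(x,1)$ to $(y,0)$.

Such a walk exists in $G'$: concatenate a sequence of ordered edges from $e$ to $f$ in which consecutive terms differ in one coordinate. Hence $(x,1)$ and $(y,0)$ lie in the same part $A$.

Let $X_0$ be the set of nodes reached from $(x,1)$ in exactly $k-1$ steps of $D(G')$. Let $Y$ be the set of nodes that contain no vertex of $U$ and reach $(y,0)$ in exactly $k-1$ steps of $D(G')$. Both are subsets of $A$. Both are large, since each step, forwards or backwards, offers at least $2\delta n-|U|\ge\delta n$ choices.

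Put $X_{i+1}=X_i^+\subseteq A$. By (1), these sets grow by more than $\gamma|\Omega|$ at each step until they meet $Y$. So $X_i$ meets $Y$ for some $i\le1/\gamma$. A node of $X_i\cap Y$ gives a tight path $zy$, where $z$ consists of $k-1$ vertices outside $U$.

Extend this path backwards until its initial node lies in $X_0$, as follows. If the initial node lies in $X_h\setminus X_{h-1}$ with $h\ge1$, then at least $\gamma n$ vertices can be prepended to give a node of $X_{h-1}$. Choose one that is outside $U$ and not yet used. There are at most $1/\gamma$ steps, so at most $k-1+1/\gamma\le L$ vertices ever precede $y$. The choice is therefore possible, because $|U|+L\le2n/L<\gamma n$.

We obtain a tight path $Py$ whose initial node lies in $X_0$, where $P$ avoids $U$ and $|P|\le L$. Then $xPy$ spells a directed walk from $(x,1)$ to $(y,0)$ in $D(H)$. Since $e\cup f\subseteq U$, the sequence $ePf$ has no repeated vertex, and it is the required path. ∎

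## 4. Packing boxes

An *$m$-box* is a complete $k$-partite $k$-graph with $m$ vertices in each class. We call a box *$w$-light* if all its edges are $w$-light.

**Lemma 6.** *If a $k$-graph $G$ on $n$ vertices contains no $M$-box, then $|G|\le\big((kM)^2/n\big)^{1/M^k}n^k$.*

*Proof.* Form $k$ lists of independent uniformly random vertices, the first $i$ of length $M$ and the others of length $1$. Let $\rho_i$ be the probability that every transversal of the lists is an edge. Conditioning on all lists but the $i$th, Jensen's inequality gives $\rho_i\ge\rho_{i-1}^M$. Hence $\rho_k\ge\rho_0^{M^k}\ge(|G|/n^k)^{M^k}$. As there is no $M$-box, the event defining $\rho_k$ forces a repeated vertex. So $\rho_k\le(kM)^2/n$. ∎

**Lemma 7.** *Let $0<\eta<1/2$ and $\tau\ge\eta n$, and let $s\ge\eta^{-3}$ and $m$ be positive integers. Let $\mathcal B$ be a family of $sm$-boxes on an $n$-set $V$ that has a $w$-light member for every weighting $w$ with $w(V)\le\tau$. Then there are $p=\lceil(1-2\eta)\tau/m\rceil$ vertex-disjoint $m$-boxes, each contained in a member of $\mathcal B$.*

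*Proof.* We choose $p$ members of $\mathcal B$ in turn, allowing overlaps and repetitions. Before each choice, let $d(v)$ be the number of earlier choices containing $v$, and put
$$\Phi=\sum_{v\in V}(1+\eta)^{d(v)},\qquad w(v)=\tau(1+\eta)^{d(v)}/\Phi .$$
Choose a $w$-light member. Its vertex set is a union of $sm$ light edges, so it has weight less than $sm$. The choice therefore multiplies $\Phi$ by at most $1+\eta sm/\tau$. Initially $\Phi=n$, so before each of the $p$ choices
$$\Phi\le n\exp\big((p-1)\eta sm/\tau\big)\le n\exp\big((\eta-2\eta^2)s\big).$$
Since $1+\eta\ge\exp(\eta-\eta^2)$, a vertex with $d(v)\ge s$ has $w(v)\ge\eta\exp(\eta^2s)\ge\eta^3s\ge1$. Such a vertex lies in no light box. Thus no vertex is used more than $s$ times.

The chosen boxes have $kp$ classes, counted with repetition, and any $i$ of these cover at least $i\cdot sm/s=im$ vertices. By Hall's theorem, we can shrink all the classes to pairwise disjoint sets of size $m$. ∎

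## 5. Proof of Theorem 1

Put $j=k+1$ for (a) and $j=k$ for (b). Let $\varepsilon$ be sufficiently small, and set
$$\eta=\frac{\varepsilon}{3k},\quad s=\lceil\eta^{-3}\rceil,\quad \delta=s^{-k-1},\quad L=2k\delta^{-k},\quad m=2L^2,\quad M=sm.$$
The integers $s,1/\delta,L,m,M$ are at least $1/\eta$ and at most polynomial in $1/\eta$. So it suffices to prove the theorem for $n\ge\exp(M^{k+1})$. Let $V$ be the vertex set, and put $\tau=(1/j-\eta)n\ge\eta n$.

Apply Lemma 5 to the red and to the blue $k$-graph. From now on, *red and blue components* are the components of the two resulting subgraphs. In case (a), a *candidate* is a single red or blue component. In case (b), it is a union of at most one red and at most one blue component. There are at most $((2\delta)^{-k}+1)^2\le\delta^{-2k}$ candidates.

**Claim.** *Some candidate contains a monochromatic $w$-light $M$-box for every weighting $w$ with $w(V)\le\tau$.*

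*Proof.* Suppose that every candidate $F$ fails for some weighting $w_F$. We may assume $w_F\le1$, since truncating at $1$ does not change the light sets.

Call a $k$-set *bad* if it was deleted in an application of Lemma 5, or if it is a $w_F$-light edge of $F$ for some candidate $F$. For each $F$, apply Lemma 6 to the $w_F$-light edges of $F$ in each colour. As $n\ge\exp(M^{k+1})$, there are at most $\beta n^k$ bad sets, where
$$\beta=6k^2\delta+2\delta^{-2k}(kM)^2\exp(-M).$$

Choose $v_1,\dots,v_s\in V$ independently and uniformly at random.

* Two of them coincide with probability at most $s^2/n$.
* Some $k$ of them form a bad set with probability at most $s^k\beta$.
* By Hoeffding's inequality, some candidate $F$ has $\sum_i w_F(v_i)\ge s/j$ with probability at most $\delta^{-2k}\exp(-2\eta^2s)$.

All three bounds tend to $0$ as $\varepsilon\to0$. Indeed, $s^k\delta=1/s$, and every other term is at most a polynomial in $1/\eta$ times $\exp(-1/\eta)$. Hence there is an $s$-set $S\subseteq V$ that contains no bad set and satisfies $w_F(S)<s/j$ for every candidate $F$.

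No $k$-subset of $S$ was deleted. So every component of the colouring induced on $S$ lies within a red or blue component. By Proposition 2, some candidate $F$ therefore contains a $w$-light edge inside $S$ for every weighting $w$ with $w(S)<s/j$. Taking $w=w_F$ gives a bad set inside $S$, a contradiction. ∎

Fix a candidate $F$ as in the Claim. Lemma 7, applied to the monochromatic $M$-boxes in $F$, gives $p$ vertex-disjoint monochromatic $m$-boxes in $F$, where
$$pm\ge(1-2\eta)\tau\ge(1/j-2\eta)n.\tag{2}$$
Since $p\le n/m$, we also have
$$p(L+2k)\le 2Lp\le n/L\le\eta n.\tag{3}$$

For each of the at most two components $C$ making up $F$, fix an oriented component $\vec C$ as in Section 3. Order the classes of each box in $C$ so that one of its edges, written in class order, belongs to $\vec C$. Then all its edges do, since they are connected by changes of single coordinates. Split the vertex set of each box into $m$ disjoint edges written in class order, and call these its *blocks*. Any concatenation of distinct blocks of one box is a tight path. Reserve two blocks in every box.

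Treat the components $C$ of $F$ in turn, using the empty cycle if $C$ contains none of the boxes. Let $Q_1,\dots,Q_q$ be the boxes in $C$, and let $e_i,f_i$ be the reserved blocks of $Q_i$. By Lemma 5(ii), we find successively tight paths $f_iP_ie_{i+1}$ in the colour of $C$, with indices modulo $q$. Each time, we let $U$ consist of the vertices of all reserved blocks and all earlier sequences $P_i$, of both colours. By (3), $|U|\le n/L$, as the lemma requires. Then
$$e_1f_1P_1\,e_2f_2P_2\,\cdots\,e_qf_qP_q$$
is a monochromatic tight cycle whose length is divisible by $k$. We obtain one cycle in case (a), and vertex-disjoint red and blue cycles in case (b). By (3), they cover at most $\eta n\le\varepsilon n$ vertices in total.

The sequences $P_i$ meet at most $pL$ blocks. Insert all the other unreserved blocks one at a time, each between the two reserved blocks of its own box. Every insertion keeps the cycles tight, monochromatic and disjoint, and adds exactly $k$ vertices. By (2) and (3), the number of vertices covered at the end is at least
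$$k(pm-pL)\ge k(1/j-3\eta)n=(k/j-\varepsilon)n.$$
For $j=k$, this proves (b). For $j=k+1$, the length of the single cycle passes through every multiple of $k$ between $\varepsilon n$ and $(\frac k{k+1}-\varepsilon)n$, which proves (a). ∎
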